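\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\HR}{\textsf{HR}}
\newcommand{\VR}{\textsf{VR}}
\newcommand{\Exp}{\textsf{EXPTIME}}
\newcommand{\Psp}{\textsf{PSPACE}}
\newcommand{\PT}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{Tight Complexity Bounds for the Verification of Pebble-Passing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a pebble-passing network, each node holds at most one pebble and can hand it to a neighbour. For families of such networks generated by hyperedge-replacement grammars, coverability was known to be \Psp-hard and in \textsf{2EXPTIME}. We prove that it is \Exp-complete. The upper bound extends to binary targets, to vertex-replacement grammars, and to all two-state processes whose transitions change the state. For fixed process types, a grammar with $k$ labels and a target of $K$ processes, the running time is a polynomial times $(K+2)^{O(k)}$, and the exponent cannot be lowered to $o(k)$. The problem is \Psp-complete for linear grammars and for grammars of bounded width. We also determine for which sets of observed places reachability is decidable, and show that one three-state process type makes coverability undecidable.
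\end{abstract}

\section{Introduction}

A distributed protocol is usually meant to run on every network of a certain shape, such as all rings or all trees. Graph grammars give finite descriptions of these infinite families. The \emph{parameterized verification} problem asks whether some network of the family can reach a bad configuration. Since a chain of finite-state processes can simulate a Turing machine, an exact algorithm must restrict either the networks or the processes.

Bozga, Iosif, Sangnier and Villani~\cite{BISV} found a restriction on the processes alone. In their \emph{pebble-passing systems}, a process only records whether it holds a pebble, and a communication moves a pebble to a free neighbour. They proved that, for networks given by \emph{hyperedge-replacement} (\HR) grammars, coverability is \Psp-hard and belongs to \textsf{2EXPTIME}, with the target written in unary. Their work leaves the exact complexity open and does not treat reachability for this class. The extension to \emph{vertex-replacement} (\VR) grammars, which also generate dense networks, is proposed as future work in~\cite{ISV}.

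\paragraph{Contributions}
We answer these three questions. Our upper bounds (Theorem~\ref{thm:upper}) hold for \emph{toggle systems}, in which each process has two states and each transition changes the state. Rendez-vous and internal moves are otherwise arbitrary, so pebbles may also be created and destroyed. Our lower bounds (Theorem~\ref{thm:lower}) hold for pebble-passing systems with three fixed process types. For both classes, and for both \HR{} and \VR, coverability has the following complexity. The \emph{width} of a grammar is the number of its source or port labels.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Grammars & Target & Coverability\\
\hline
arbitrary & unary or binary & \Exp-complete\\
linear & unary or binary & \Psp-complete\\
fixed width $k\geq 17$ & binary & \Psp-complete\\
fixed width, fixed process types & unary & polynomial time\\
\hline
\end{tabular}
\end{center}

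For fixed process types, input size $n$, width $k$ and a target of $K$ processes, our algorithm runs in time $n^{O(1)}(K+2)^{O(k)}$. We prove unconditionally that the exponent cannot be replaced by $o(k)$. Under the Exponential Time Hypothesis (ETH), this remains true if any computable factor $f(k)$ is allowed.

Reachability behaves differently. For pebble-passing systems it is either in \Exp{} or undecidable, according to a simple condition on the observed places (Theorem~\ref{thm:reach}). Coverability itself becomes undecidable when one three-state process type is added (Theorem~\ref{thm:three}).

\paragraph{Related Work}
The closest work is~\cite[Section 4]{BISV}. It characterizes firing sequences by their net effect, bounds the number of times each vertex is crossed, and evaluates the grammar in an algebra whose elements are sets of flow tuples. We follow this plan. Lemmas~\ref{lem:state} and~\ref{lem:small} generalize its first two steps, with different proofs. We save an exponential by deriving single tuples instead of sets of tuples. Our flows are bidirected, in the sense of Edmonds and Johnson~\cite{EJ}.

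Routing the edges of a \VR{} graph through auxiliary vertices is an idea of Courcelle~\cite{Cou}. Iosif, Sangnier and Villani~\cite{ISV} use it to reduce parameterized verification from \VR{} to \HR. Their routers have more than two states, so their reduction leaves the decidable fragment. We show that two-state routers suffice for toggle systems.

Wanke~\cite{Wan} proved that connectivity problems for graph grammars are \Exp-complete, and Pshenitsyn~\cite{Psh} proved a general \Exp-hardness theorem for properties of \HR{} languages. Our \Exp-hardness result is of the same kind. We give a direct reduction, modelled on the emptiness problem for tree-walking automata (see~\cite{SS}), because the bound on the exponent needs linear width.

Other decidability results for parameterized networks assume a clique~\cite{GS}, a single token~\cite{AJKR}, or a tree with bounded depth or boundedly many communication phases~\cite{DMS}. In~\cite{PM}, \HR{} grammars describe families of transition systems rather than networks of processes.

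\section{Preliminaries}

We write $[i,j]$ for an interval of integers. For a finite set $V$ and $v\in V$, the unit vector of $\ints^V$ at $v$ is $e_v$, and $\|z\|=\sum_v|z(v)|$. For $D\subseteq\ints^V$, the set $\nat D$ consists of the sums of finite families of elements of $D$, with repetitions allowed.

\subsection{Parameterized Systems}

A \emph{process type} has finitely many \emph{places}, one of which is initial, and finitely many \emph{transitions}. Each transition leads from one place to one place and is either \emph{observable} or \emph{internal}. Distinct types have distinct places.

A \emph{system} over a finite set $\PT$ of types is a finite graph in which every vertex has a type from $\PT$. Every edge joins two distinct vertices $u,v$ and is labelled by a pair $(t,t')$ of observable transitions of the types of $u$ and $v$. A \emph{marking} assigns to each vertex a place of its type, and the initial marking assigns the initial places. An edge can fire when $u$ and $v$ are at the origins of $t$ and $t'$, and it then moves both to the destinations. An internal transition moves one vertex in the same way. A marking is \emph{reachable} if a sequence of firings produces it from the initial one. This is the Petri net semantics of~\cite{BISV}.

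\subsection{Algebras and Grammars}

We use the two standard graph algebras~\cite{CE}, in the typed forms of~\cite{BISV,ISV}. Vertices may carry one \emph{label} each. Every label has a process type and can be carried only by vertices of that type.

In \HR, a label is carried by at most one vertex, called a \emph{source}. The constant $a_{\sigma,\sigma'}$, for $\sigma\neq\sigma'$, is one $a$-edge between two sources. The operation $\s{rename}_\alpha$ applies a type-preserving permutation of the labels. The operation $\s{restrict}_\tau$ erases the labels outside $\tau$, and we say that it \emph{hides} their vertices. The operation $\oplus$ takes a disjoint union and fuses equally labelled sources, as well as identical edges.

In \VR, many vertices may carry the same label, called a \emph{port}. The constant $\bullet\pi$ is one vertex with port $\pi$, and $\uplus$ is disjoint union. The operation $\s{relab}_\alpha$ applies a type-preserving partial function to the ports, erasing those on which it is undefined. For $\pi\neq\pi'$, the operation $\s{add}_{a,\pi,\pi'}$ adds an $a$-edge from every $\pi$-vertex to every $\pi'$-vertex.

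A \emph{grammar} $\Gamma$ has finitely many rules $X\to\theta$, where $X$ is a nonterminal and $\theta$ is a term over one of these algebras and the nonterminals. Some nonterminals are \emph{axioms}. The language $\mathcal L(\Gamma)$ consists of the values of the ground terms derived from the axioms. The \emph{width} of $\Gamma$ is the number of labels occurring in it. It is \emph{linear} if each right-hand side contains at most one occurrence of a nonterminal.

\subsection{Decision Problems}

A \emph{query} $\varphi$ assigns to each place $q$ a nonempty interval $[\ell(q),u(q)]$, where $\ell(q)\in\nat$ and $u(q)\in\nat\cup\{\infty\}$. A marking \emph{satisfies} $\varphi$ if, for each $q$, the number of vertices at $q$ lies in this interval. The \emph{weight} $K$ of $\varphi$ is the sum of its finite endpoints.

\begin{definition}
The problem $\s{Query}(\Gamma,\varphi)$ asks whether some system in $\mathcal L(\Gamma)$ has a reachable marking that satisfies $\varphi$. Given a set $\QQ$ of places and a target $m:\QQ\to\nat$, the problems $\s{Cover}$ and $\s{Reach}$ are the special cases where each $q\in\QQ$ has the interval $[m(q),\infty]$ and $[m(q),m(q)]$, respectively, and all other places have $[0,\infty]$.
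\end{definition}

Throughout, $k$ is the width of the grammar and $n$ is the size of the whole input, including the process types, with numbers in binary.

\section{A Larger Decidable Fragment}

\subsection{Toggle Systems}

\begin{definition}
A \emph{toggle type} $p$ has two places, the initial place $p^0$ and another place $p^1$, and no transition from a place to itself. The \emph{sign} of a transition is $+1$ if it leads to $p^1$, and $-1$ otherwise. A \emph{toggle system} is a system over toggle types.

A toggle type is \emph{pebble-passing} if its places are $\top$ (a pebble) and $\bot$ (no pebble), and its only transitions are the observable $\s{send}:\top\to\bot$ and $\s{recv}:\bot\to\top$. It is \emph{full} if it starts in $\top$, and \emph{empty} otherwise. A system over such types is \emph{pebble-passing} if each edge pairs a $\s{send}$ with a $\s{recv}$. Such an edge is an \emph{arc} from the sender to the receiver.
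\end{definition}

A query \emph{drains} a toggle type $p$ if $u(p^0)<\infty$ and $u(p^1)=\infty$. It is \emph{tame} if it drains no type. In particular, every coverability query is tame.

\begin{theorem}\label{thm:upper}
For toggle systems, tame queries, and \HR{} or \VR{} grammars:
\begin{enumerate}
\item $\s{Query}$ is decidable in time $n^{O(1)}\cdot(K+2)^{O(k+|\PT|)}$, and hence is in \Exp;
\item $\s{Query}$ is in \Psp{} for linear grammars, and for grammars of any fixed width.
\end{enumerate}
\end{theorem}

The proof has four steps. We first replace firing sequences by sums of vectors and show that small sums suffice. We then compute these sums along an \HR{} grammar. Next, we reduce \VR{} to \HR. Finally, we bound the space needed to guess a derivation.

\begin{remark}
Suppose that the places of a type split into two classes, each strongly connected by internal transitions, and that every observable transition changes the class. Collapse each class to one place, drop the transitions inside it, and add up the intervals of its places. The answer is unchanged, since a vertex can move freely within its class before each firing and at the end. Thus Theorem~\ref{thm:upper} also decides coverability for such types, which include the worker process of the running example in~\cite{BISV}.
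\end{remark}

\subsection{Firing Sequences}

Let $S$ be a toggle system with vertex set $V$. We view a marking as a vector $\mu\in\{0,1\}^V$, where $\mu(v)=b$ means that $v$ is at the place $p^b$ of its type. The initial marking is $0$.

The \emph{effect} of an edge between $u$ and $v$, whose transitions have signs $s$ and $s'$, is $se_u+s'e_v$. The effect of an internal transition of sign $s$ at $v$ is $se_v$. Let $D(S)$ be the set of all effects. An \emph{end} of an effect $d$ is a pair $(v,s)$ with $d(v)=s\neq0$, so each effect has one or two ends. The corresponding move can fire from $\mu$ exactly when $\mu+d\in\{0,1\}^V$, and it then produces $\mu+d$.

\begin{lemma}\label{lem:state}
For markings $\mu,\mu'$, some firing sequence leads from $\mu$ to $\mu'$ if and only if $\mu'-\mu\in\nat D(S)$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Conversely, let $\mu'-\mu=d_1+\dots+d_r$. We use induction on $r$ and may assume $\mu\neq\mu'$.

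Call an end $(v,s)$ \emph{enabled} if $\mu(v)+s\in\{0,1\}$, and \emph{disabled} otherwise. Among the ends of $d_1,\dots,d_r$ at a vertex $v$, the enabled ones outnumber the disabled ones by exactly $|\mu'(v)-\mu(v)|$. Indeed, if $\mu(v)=0$, the enabled ends are the positive ones and $\mu'(v)-\mu(v)\geq0$. The case $\mu(v)=1$ is symmetric.

Summing over $v$, there are strictly more enabled than disabled ends. Hence the same holds for some $d_i$. As $d_i$ has at most two ends, none of them is disabled. Fire $d_i$ and apply the induction hypothesis to $\mu+d_i$. \qed
\end{proof}

\begin{lemma}\label{lem:paths}
Let $D$ be a set of effects and $z\in\nat D$. Then $z=z_1+\dots+z_h$, where $\|z\|=\sum_i\|z_i\|$, each $\|z_i\|$ is $1$ or $2$, and each $z_i$ is the sum of a family from $D$ with at most six ends at any vertex.
\end{lemma}
\begin{proof}
Take a family with sum $z$. At each vertex $v$, pair positive with negative ends for as long as possible. This leaves $|z(v)|$ unpaired ends, all with the sign of $z(v)$. Each member of the family has at most two ends, so the pairs link the members into disjoint paths and cycles. The sum of each path or cycle is the sum of its unpaired ends, of which there are at most two. Discard the components without unpaired ends, and let the $z_i$ be the sums of the others.

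Consider a remaining path $d_1,\dots,d_r$, whose $i$-th link pairs the end $(v_i,s_i)$ of $d_i$ with the end $(v_i,-s_i)$ of $d_{i+1}$. If $(v_i,s_i)=(v_j,s_j)$ for some $i<j$, then $d_{i+1}+\dots+d_j=0$, and we delete these members. When no such deletion is possible, each vertex has at most two links and two unpaired ends, so at most six ends. \qed
\end{proof}

\begin{lemma}\label{lem:small}
If a reachable marking of $S$ satisfies a tame query $\varphi$ of weight $K$, then $\varphi$ is satisfied by a reachable marking $\mu$ such that $\|\mu\|\leq2K$ and $\mu$ is the sum of a family of effects with at most $6K$ ends at any vertex.
\end{lemma}
\begin{proof}
Let $\nu$ be reachable and satisfy $\varphi$. By Lemmas~\ref{lem:state} and~\ref{lem:paths}, $\nu=z_1+\dots+z_h$, where the $z_i$ are $0/1$ vectors with disjoint supports of size at most two.

For each type $p$ with $u(p^0)<\infty$, select all vertices that $\nu$ puts at $p^1$. By tameness, their number is at most $u(p^1)<\infty$. For each other type $p$, select $\ell(p^1)$ of the vertices at $p^1$. At most $K$ vertices are selected. Let $\mu$ be the sum of those $z_i$ whose support contains a selected vertex. It obeys the stated bounds and is reachable by Lemma~\ref{lem:state}.

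For types of the first kind, $\mu$ agrees with $\nu$. For the others, the count at $p^1$ lies between $\ell(p^1)$ and its old value, while the count at $p^0$ has not decreased and has no upper bound. Hence $\mu$ satisfies $\varphi$. \qed
\end{proof}

\subsection{Flows}\label{sec:flows}

Let $\Gamma$ be an \HR{} grammar. By introducing nonterminals, we may assume that each rule contains exactly one operation, and that the rules of the axioms apply $\s{restrict}_\emptyset$. Every vertex of a generated system is then hidden at exactly one node of its derivation tree.

For a system $G$ with sources, let $D^\circ(G)$ contain the effects of its edges and of the internal transitions of its non-source vertices. A vector $z\in\nat D^\circ(G)$ is a \emph{flow} of $G$ if $z(v)\in\{0,1\}$ for every non-source vertex $v$. Its \emph{profile} is the pair $(\delta,c)$ defined as follows. The map $\delta$ sends each label of $G$ to the value of $z$ at its source. The number $c(p^b)$ counts the non-source vertices $v$ of type $p$ with $z(v)=b$, capped at $K+1$. Profiles are computed by the rules below, in which all additions of counts are capped at $K+1$.
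\begin{itemize}
\item The constant $a_{\sigma,\sigma'}$, whose transitions have signs $s,s'$, yields $(\{\sigma\mapsto js,\ \sigma'\mapsto js'\},0)$ for each $j\in\nat$.
\item From $(\delta,c)$, the operation $\s{rename}_\alpha$ yields $(\delta\circ\alpha^{-1},c)$.
\item From $(\delta_1,c_1)$ and $(\delta_2,c_2)$, the operation $\oplus$ yields $(\delta_1+\delta_2,c_1+c_2)$. The sum $\delta_1+\delta_2$ is defined on the union of the domains, with missing values read as $0$.
\item For $\s{restrict}_\tau$, start from $(\delta,c)$. For each $\sigma\in\mathrm{dom}(\delta)\setminus\tau$, of type $p$, choose $b\in\{0,1\}$ such that $b-\delta(\sigma)$ is zero or has the sign of an internal transition of $p$, and add one to $c(p^b)$. Then restrict $\delta$ to $\tau$.
\end{itemize}
A profile is \emph{small} if all values of $\delta$ lie in $[-6K,6K]$. It is \emph{accepting} if $\delta$ has empty domain and $c(q)\in[\ell(q),u(q)]$ for every place $q$.

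\begin{lemma}\label{lem:profiles}
Let $\varphi$ be tame and let $\theta$ be a ground term whose value $S$ has no sources. Then $S$ has a reachable marking satisfying $\varphi$ if and only if the rules derive an accepting profile along $\theta$ using only small profiles.
\end{lemma}
\begin{proof}
By induction, the rules derive exactly the profiles of the flows of each subterm. Constants and renamings are immediate. The flows of $G\oplus H$ are the sums of a flow of $G$ and a flow of $H$, because only sources are shared and the uses of a fused edge can be assigned to either side. The flows of $\s{restrict}_\tau(G)$ arise from those of $G$ by adding internal effects that bring the newly hidden vertices to $0$ or $1$.

By Lemma~\ref{lem:state}, the flows of $S$ are its reachable markings. Capping is harmless, as all finite endpoints of $\varphi$ are at most $K$. This proves the ``if'' direction.

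For the converse, take the family given by Lemma~\ref{lem:small}. Assign each edge effect in it to a leaf of $\theta$ that creates the edge, and each internal effect to the node that hides its vertex. The effects assigned within a subterm sum to a flow of that subterm, and the profiles of these flows obey the rules. Every value $\delta(\sigma)$ is a sum of the signs of at most $6K$ ends, so these profiles are small. \qed
\end{proof}

There are at most $N=(12K+2)^k(K+2)^{2|\PT|}$ small profiles. Compute the least set of pairs (nonterminal, small profile) that is closed under the rules of $\Gamma$, interpreted as above. This takes time $(nN)^{O(1)}$. By Lemma~\ref{lem:profiles}, the answer is positive exactly when an axiom is paired with an accepting profile. Since $\log(K+2)$, $k$ and $|\PT|$ are all $O(n)$, the time is $2^{O(n^2)}$. This proves Theorem~\ref{thm:upper}(1) for \HR.

\subsection{Vertex Replacement}

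\begin{proposition}\label{prop:vr}
An instance of $\s{Query}$ for toggle systems with a \VR{} grammar of width $k$ reduces in polynomial time to one with an \HR{} grammar of width at most $5k$ and one more toggle type. The reduction preserves weight, tameness and linearity.
\end{proposition}
\begin{proof}
We may assume that every type has observable transitions of both signs, since unused ones are harmless. Add such a type $r$, without internal transitions, whose vertices we call \emph{relays}. Extend the query by $[0,\infty]$ at $r^0$ and $[0,0]$ at $r^1$.

Each port $\pi$ becomes a source label. For each sign $s$, we also introduce relay labels $(\pi,s)$ and $(\pi,s)'$. Let $R$ be the set of unprimed relay labels, and let $\beta$ exchange each of them with its primed copy. Write $[\sigma^s,\tau^{t}]$ for an edge constant with effect $s$ at $\sigma$ and $t$ at $\tau$. Define
\[
\s{fwd}_\alpha(x)=\s{restrict}_R\Bigl(\s{rename}_\beta(x)\oplus\bigoplus_{\pi\in\mathrm{dom}(\alpha),\ s=\pm}\bigl[(\alpha(\pi),s)^-,\,((\pi,s)')^{+}\bigr]\Bigr).
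\]
Translate the right-hand sides of the grammar by the following map $T$, which leaves nonterminals unchanged:
\begin{align*}
T(\bullet\pi)&=\s{restrict}_R\bigl([(\pi,+)^-,\pi^+]\oplus[(\pi,-)^-,\pi^-]\bigr),\\
T(x\uplus y)&=T(x)\oplus T(y),\\
T(\s{relab}_\alpha(x))&=\s{fwd}_\alpha(T(x)),\\
T(\s{add}_{a,\pi_1,\pi_2}(x))&=\s{fwd}_{\mathrm{id}}\bigl(T(x)\oplus[(\pi_1,s_1)^+,(\pi_2,s_2)^+]\bigr).
\end{align*}
Here $s_1,s_2$ are the signs of the transitions in $a$. The edge displayed in the last line is a \emph{bridge}. Every other edge is a \emph{wire}, directed from its first endpoint, which is a relay. It points either to another relay or to an end $(v,s)$ at a non-relay vertex $v$. Let $E(\rho)$ be the set of such ends that wires can reach from the relay $\rho$.

For a ground term $\theta$, the non-relay vertices of $T(\theta)$ are the vertices of $\theta$, and the following invariants hold.
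\begin{enumerate}
\item[(i)] The wires form an acyclic graph. No wire enters a source, and no bridge touches one.
\item[(ii)] For the source $\rho$ labelled $(\pi,s)$, we have $E(\rho)=\{(v,s)\mid v\text{ has port }\pi\}$. If this source is absent, no vertex has port $\pi$.
\item[(iii)] The edge effects of $\theta$ are exactly the vectors $se_v+s'e_{v'}$ such that $(v,s)\in E(\rho)$ and $(v',s')\in E(\rho')$ for some bridge between $\rho$ and $\rho'$.
\end{enumerate}
These follow by induction on $\theta$. By (i), fusing two sources unites their sets $E$ and changes no other such set. The operation $\s{fwd}_\alpha$ creates fresh sources, collects the sets $E$ according to $\alpha$, and hides the old sources without changing their sets. By (ii), a new bridge accounts for precisely the edges added by $\s{add}$.

By (iii), each edge effect of $\theta$ is the sum of the effects along a bridge and two paths of wires. Conversely, take a family of effects of $T(\theta)$ whose sum vanishes on the relays. At each relay, the number of uses of bridges and incoming wires equals the number of uses of outgoing wires. By acyclicity, the uses of wires split into paths ending at non-relay vertices, one path for each end of each use of a bridge. By (iii), the sum belongs to $\nat D(\theta)$.

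Lemma~\ref{lem:state} now shows that the reachable markings of $\theta$ are exactly the reachable markings of $T(\theta)$ that put all relays at $r^0$, with the relays omitted. \qed
\end{proof}

\subsection{Polynomial Space}

It remains to prove Theorem~\ref{thm:upper}(2). By Proposition~\ref{prop:vr}, we only need to consider \HR{} grammars, normalized as in Section~\ref{sec:flows}.

We use the Strahler number of a derivation tree, which we call its \emph{rank}. A leaf has rank $0$, a unary node has the rank of its child, and a node with children of ranks $r_1\leq r_2$ has rank $\max(r_1+1,r_2)$. A derivation of small profiles along a tree of rank $h$ can be guessed from the root with at most $h$ pending pairs (nonterminal, profile) on a stack. It suffices to treat the child of smaller rank first, a standard device in tree evaluation (cf.~\cite{Ruz}). Each pair has polynomial size. By Lemma~\ref{lem:profiles} and Savitch's theorem, it is therefore enough to show that a positive instance has a witnessing tree of polynomial rank.

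If the grammar was linear before normalization, a derivation tree consists of one path with subterms of right-hand sides attached to it. Its rank is $O(n)$. The following lemma covers fixed width.

\begin{lemma}
A positive instance with a tame query has a witnessing derivation tree of rank at most $n^{O(1)}2^{O(k^2)}+\log_2(3K+1)$.
\end{lemma}
\begin{proof}
Take a witnessing tree with the fewest nodes, and a marking $\mu$ as in Lemma~\ref{lem:small}. Call a vertex \emph{special} if $\mu(v)=1$. For each type $p$, also declare $\ell(p^0)$ of the vertices at $p^0$ special. There are at most $3K$ special vertices. A node of the tree is \emph{idle} if no special vertex is hidden in its subtree.

For a node with value $G$, let $C(G)$ be the set of maps $\delta$ given by flows of $G$ that vanish outside the sources. By Lemma~\ref{lem:paths}, $C(G)$ is generated under addition by its elements of norm at most two. Including the choice of the set of labels, there are at most $2^{k+(2k+1)^2}$ possibilities for $C(G)$.

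Suppose that an idle node and a proper descendant have the same nonterminal and the same set $C$. Replace the upper subtree by the lower one. Write $\mu$ as a sum of effects, assigned to nodes as in Lemma~\ref{lem:profiles}. The effects assigned to the upper subtree sum to a flow that vanishes outside its sources. The lower subtree has such a flow with the same values on the sources. Hence, by Lemma~\ref{lem:state}, the restriction of $\mu$ to the remaining vertices is reachable in the new system. Only non-special vertices at initial places have disappeared, so the query is still satisfied. This contradicts minimality.

Idle subtrees thus have height, and hence rank, at most some $H=n^{O(1)}2^{O(k^2)}$. We claim that a subtree hiding $j\geq1$ special vertices has rank at most $H+1+\log_2j$. The induction step at a unary node is immediate. At a binary node, one child hides at most $j/2$ special vertices, so its rank is at most $H+\log_2j$, whether or not it is idle. The other child has rank at most $H+1+\log_2j$. The claim follows, and with it the lemma. \qed
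\end{proof}

\section{Lower Bounds}

\begin{theorem}\label{thm:lower}
For pebble-passing systems over one full and two empty types, the following hold both for \HR{} and for \VR{} grammars.
\begin{enumerate}
\item With $K=1$, $\s{Cover}$ is \Exp-hard, and it is \Psp-hard for linear grammars. Moreover, there is $\varepsilon>0$ such that no deterministic algorithm solves it in time $2^{\varepsilon k}n^{O(1)}$.
\item With binary targets, $\s{Cover}$ is \Psp-hard for grammars of width $17$.
\item Unless ETH fails, $\s{Cover}$ cannot be solved in time $f(k)(n+K)^{o(k)}$ for any computable $f$, even for linear grammars.
\end{enumerate}
\end{theorem}

The first item uses one pebble to check a computation tree. The other two use many pebbles to simulate counters. All three constructions are assembled from modules.

A \emph{module} over an index set $J$ is a system with distinct vertices labelled $\s{in}_j$ and $\s{out}_j$, for $j\in J$, all of one fixed empty type, and with no other labels. The \emph{product} $G;H$ is obtained from the disjoint union by joining $\s{out}_j$ of $G$ to $\s{in}_j$ of $H$ with two opposite arcs, for each $j$. It keeps the $\s{in}$ labels of $G$ and the $\s{out}$ labels of $H$.

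In either algebra, the product is expressed by renaming the labels to be joined to fresh copies, taking the union, adding the arcs and erasing the copies. This term uses $4|J|$ labels and contains each argument once. The \HR{} signature cannot write an isolated vertex, but such a vertex can be omitted until an arc is attached to it. Vertices that remain isolated play no role below.

\subsection{One Pebble}

A \emph{program} has a tape of $s$ bits, finitely many control states, and instructions of three kinds. They define the accepting pairs $(q,w)$, for $w\in\{0,1\}^s$, inductively.
\begin{itemize}
\item An instruction $\s{accept}(q)$ makes every $(q,w)$ accepting.
\item An instruction $\s{step}(q,i,b,b',q')$ makes $(q,w)$ accepting if $w_i=b$ and $(q',w[i:=b'])$ is accepting.
\item An instruction $\s{split}(q,q_1,q_2)$ makes $(q,w)$ accepting if both $(q_1,w)$ and $(q_2,w)$ are.
\end{itemize}
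A fixed alternating Turing machine, run on a given number of tape cells, compiles into a program of polynomial size with a constant number of bits per cell. The head position is kept in the control state. A nondeterministic machine needs no $\s{split}$.

Let $J=[1,s]\times\{0,1\}$. For a partial injection $\gamma$ on $J$, let $W_\gamma$ be the module with the arcs $\s{in}_j\to\s{out}_{\gamma(j)}$ and no unlabelled vertices. The three kinds of instruction become the rules
\[
X_q\to W_{\mathrm{id}},\qquad X_q\to W_\gamma;X_{q'};W_{\gamma^{-1}},\qquad X_q\to X_{q_1};X_{q_2}.
\]
In the second rule, $\gamma$ maps $(i,b)$ to $(i,b')$, is undefined on $(i,1-b)$, and fixes all other indices.

For a derived module $G$, consider the relation of all $(j,j')$ such that a directed path leads from $\s{in}_j$ to $\s{out}_{j'}$. No arc of $G$ enters an $\s{in}$ vertex or leaves an $\s{out}$ vertex. Consequently, the relation of a product is the composition of the relations of its factors. By induction, the relation of $G$ is the identity on some set $A(G)\subseteq J$, and
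\[
A(W_{\mathrm{id}})=J,\qquad A(W_\gamma;G;W_{\gamma^{-1}})=\gamma^{-1}(A(G)),\qquad A(G;H)=A(G)\cap A(H).
\]
Say that $G$ \emph{admits} $w$ if $(i,w_i)\in A(G)$ for all $i$. The three equations reproduce the three clauses defining acceptance. Hence $(q,w)$ is accepting if and only if some module derived from $X_q$ admits $w$.

Given an initial pair $(q,w)$, the axiom takes a module derived from $X_q$ and adds a full vertex $\mathit{start}$, a vertex $\mathit{goal}$ of the second empty type, and the arcs
\[
\mathit{start}\to\s{in}_{(1,w_1)},\qquad \s{out}_{(i,w_i)}\to\s{in}_{(i+1,w_{i+1})}\ \ (i<s),\qquad \s{out}_{(s,w_s)}\to\mathit{goal}.
\]
The system has one pebble, which can reach $\mathit{goal}$ exactly when the module admits $w$. This is a coverability query with $K=1$. The grammar has polynomial size and width $8s+2$, and it is linear if the program has no $\s{split}$.

Alternating polynomial space equals \Exp, and alternating linear space equals deterministic time $2^{O(N)}$ on inputs of length $N$~\cite{CKS}. The first equality gives \Exp-hardness, and programs without $\s{split}$ give \Psp-hardness for linear grammars. By the time hierarchy theorem, some language is decidable in time $2^{O(N)}$ but not in time $O(2^N)$. By the second equality, our reduction maps it to instances of size $N^{O(1)}$ and width at most $cN$, for a constant $c$. An algorithm running in time $2^{k/(2c)}n^{O(1)}$ would decide it in time $2^{N/2}N^{O(1)}$, a contradiction. This proves Theorem~\ref{thm:lower}(1).

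\subsection{Many Pebbles}\label{sec:counters}

Consider $d$ counters and the letters $\s{inc}_i$, $\s{dec}_i$, $\s{zero}_i$, for $i\in[1,d]$, and $\s{nop}$. Let $\Delta_i(a)\in\{-1,0,1\}$ be the change that the letter $a$ makes to counter $i$, and let $\Delta_0(a)=-\sum_{i\geq1}\Delta_i(a)$. A word is \emph{valid} if, starting from zero, no counter becomes negative, each $\s{zero}_i$ occurs when counter $i$ is zero, and all counters end at zero.

For each letter $a$, define a module $B_a$ over $J=[0,d]$. It has an arc $\s{in}_i\to\s{out}_i$ for each $i$, unless $a=\s{zero}_i$, and also the arc $\s{out}_0\to\s{in}_0$. A \emph{feeder} of a vertex $v$ is a full vertex whose only edge is an arc to $v$. Each $\s{in}_i$ has one feeder, and each $\s{out}_i$ has $1+\Delta_i(a)$ feeders. Thus $B_a$ has $2(d+1)$ vertices of the empty type and equally many feeders.

For a nonempty word $w=a_1\cdots a_L$, let $S(w)=B_{a_1};\dots;B_{a_L}$. Its \emph{row} $i$ consists of the vertices $\s{in}_i$ and $\s{out}_i$ of all the factors.

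\begin{lemma}\label{lem:counter}
The following are equivalent: (i) $w$ is valid; (ii) some reachable marking of $S(w)$ has no pebble on a feeder; (iii) some reachable marking of $S(w)$ has a pebble on each of the $2(d+1)L$ row vertices.
\end{lemma}
\begin{proof}
Pebbles are conserved, so (ii) and (iii) describe the same marking. By Lemma~\ref{lem:state}, it is reachable exactly when the arcs can carry nonnegative integer amounts such that every feeder has net outflow $1$ and every row vertex has net inflow $1$.

Each feeder arc must carry $1$. Along the arcs of row $i$, the vertex $\s{in}_i$ of the $j$-th factor must therefore have net outflow $0$, and the vertex $\s{out}_i$ must have net outflow $\Delta_i(a_j)$. Since a row is arranged along a line, all net amounts are forced. The sum $\sum_j\Delta_i(a_j)$ must be zero, and the amount passing from $\s{in}_i$ to $\s{out}_i$ in the $j$-th factor must be $\sum_{h<j}\Delta_i(a_h)$.

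The links between factors can carry any net amount, as can all of row $0$. For $i\geq1$, the amount inside a factor is the current value of counter $i$. It can be carried exactly when it is nonnegative, and zero in the case $a_j=\s{zero}_i$. Finally, the sum for row $0$ vanishes whenever the other sums do. These conditions say precisely that $w$ is valid. \qed
\end{proof}

Take a context-free string grammar over these letters, without empty productions. Replacing letters by modules and concatenation by the product gives a graph grammar that generates $S(w)$ for each word $w$ of its language. This grammar has polynomial size and width $4d+5$, with one label used for all feeders. A finite automaton gives a linear graph grammar. If all words have the same length $L$, then by Lemma~\ref{lem:counter} the language contains a valid word if and only if one can cover the target of $2(d+1)L$ pebbles on the empty type.

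\paragraph{Proof of Theorem~\ref{thm:lower}(2)}
A deterministic polynomial-space machine is simulated by three counters in exponentially many steps~\cite{FMR}. Two counters encode the halves of the tape, and the third is used for multiplication and division by a constant. After acceptance, the simulation empties the counters and repeats $\s{nop}$. From an input we thus compute, in polynomial time, a finite automaton and a polynomially bounded number $m$ such that the input is accepted if and only if the automaton accepts a valid word of length $2^m$.

Take the rule $Y_{q,q',0}\to a$ for each transition from $q$ to $q'$ on $a$, and the rules $Y_{q,q',j+1}\to Y_{q,q'',j}\,Y_{q'',q',j}$ for all states $q,q',q''$ and all $j<m$. With the axioms $Y_{q,q',m}$, for $q$ initial and $q'$ final, they generate the accepted words of length $2^m$. The resulting graph grammar has width $17$, and the target $8\cdot2^m$ has polynomially many digits. \qed

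\paragraph{Proof of Theorem~\ref{thm:lower}(3)}
Unless ETH fails, no algorithm decides in time $f(d)N^{o(d)}$, for computable $f$, whether a simple graph on $[1,N]$ has a clique of size $d$~\cite{CHKX}. Let $t_i(y)=\s{dec}_i^{\,y}\,\s{zero}_i\,\s{inc}_i^{\,y}$. This word tests whether counter $i$ equals $y$. Consider the words
\[
\s{inc}_1^{x_1}\cdots\s{inc}_d^{x_d}\ \prod_{i<j}t_i(y_{ij})\,t_j(y'_{ij})\ \ \s{dec}_1^{z_1}\cdots\s{dec}_d^{z_d}\ \s{nop}^{\,h}
\]
of length $L=2dN+d(d-1)(2N+1)$, where $x_i,z_i\in[1,N]$ and each $\{y_{ij},y'_{ij}\}$ is an edge of the graph. An automaton of size $(dN)^{O(1)}$ accepts exactly these words. Such a word is valid if and only if $y_{ij}=x_i$, $y'_{ij}=x_j$ and $z_i=x_i$ throughout. Hence a valid one exists if and only if the graph has a clique of size $d$. The resulting instance has $k=4d+5$ and $n+K=(dN)^{O(1)}$, which proves the claim. \qed

\section{The Limits of Decidability}

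The counter construction also shows that tameness cannot be dropped from Theorem~\ref{thm:upper}. For reachability in pebble-passing systems, it gives an exact criterion.

\begin{theorem}\label{thm:reach}
Fix a set $\PT$ of pebble-passing types and a set $\QQ$ of their places. Consider $\s{Reach}$ for pebble-passing systems over $\PT$, with targets defined on $\QQ$, for either \HR{} or \VR{} grammars. If there are types $p,r\in\PT$, one full and the other empty, such that
\[
p^0\in\QQ,\qquad p^1\notin\QQ,\qquad r^1\notin\QQ,
\]
then the problem is undecidable, even for linear grammars of width $13$ and the zero target. Otherwise it is in \Exp.
\end{theorem}
\begin{proof}
Suppose that $p$ and $r$ exist. From a two-counter machine, build a finite automaton that accepts a valid word if and only if the machine halts from zero counters. The automaton follows the instructions and empties the counters after halting. This halting problem is undecidable~\cite{Min}. Use the types $p$ and $r$ for the linear grammar of Section~\ref{sec:counters}, with $d=2$, and take the zero target.

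A marking of $S(w)$ that meets the target has no vertex at $p^0$. This is condition (ii) or (iii) of Lemma~\ref{lem:counter}, so $w$ is valid. Conversely, if $w$ is valid, a reachable marking puts all vertices at $p^1$ or $r^1$. Neither place is in $\QQ$, so this marking meets the target.

Now suppose that no such pair exists, and let $M=\sum_{q\in\QQ}m(q)$. By conservation of pebbles, the numbers of full-type and empty-type vertices away from their initial places are always equal. If the query drains $p$, then $p^0\in\QQ$ and $p^1\notin\QQ$. Thus $r^1\in\QQ$ for every type $r$ of the opposite kind. Every reachable marking that meets the target therefore has at most $M$ vertices at $p^1$. Give $p^1$ the interval $[0,M]$ for each drained type $p$. The new query is equivalent and tame, so Theorem~\ref{thm:upper} applies. \qed
\end{proof}

\begin{theorem}\label{thm:three}
For systems over three pebble-passing types and one fixed type with three places, none of whose transitions is a self-loop, $\s{Cover}$ is undecidable. This holds for linear \HR{} and \VR{} grammars of bounded width, with $K=1$.
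\end{theorem}
\begin{proof}
We modify the systems $S(w)$ of the previous proof. Give the feeders a new type, with initial place $\top$, further places $\bot$ and $\star$, and observable transitions
\[
\s{send}:\top\to\bot,\qquad \s{take}:\bot\to\star,\qquad \s{give}:\star\to\bot.
\]
Add an index $*$ to the modules. In each $B_a$, add a path from $\s{in}_*$ through all the feeders to $\s{out}_*$. Its first edge is labelled $(\s{send},\s{take})$, its last edge $(\s{give},\s{recv})$, and the others $(\s{give},\s{take})$. The axiom adds an arc from a full vertex to the first $\s{in}_*$, and an arc from the last $\s{out}_*$ to a vertex $\mathit{goal}$ of the second empty type. The target is one pebble on that type.

Exactly one token travels along the new edges, and it must visit every feeder to reach $\mathit{goal}$. A feeder can take it only after sending its own pebble, and it never returns to $\top$. If $\mathit{goal}$ is reached, the firings of the old edges therefore form a run of $S(w)$ that empties all feeders, where $\star$ is read as $\bot$. Conversely, after such a run the token can travel to $\mathit{goal}$. By Lemma~\ref{lem:counter}, the target is coverable if and only if $w$ is valid. \qed
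\end{proof}

\section{Conclusions}

Coverability for pebble-passing and toggle systems is \Exp-complete for both \HR{} and \VR{} grammars, and the exponent of our algorithm depends optimally on the width. We have also classified the decidable reachability problems for pebble-passing systems and shown that a third local state makes coverability undecidable.

One case between Theorems~\ref{thm:upper} and~\ref{thm:three} remains unsettled: two-state types with self-loops, which let a process test a neighbour without changing it. Lemma~\ref{lem:state} fails there, since a test constrains firing but has no effect. Such systems express planning with one precondition and one effect per action, whose complexity is unresolved in~\cite{EFG} even for a single finite instance. We do not know whether their parameterized coverability problem is decidable.

\end{document}
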